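\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\H}{\mathrm{H}}
\newcommand{\w}{\mathrm{w}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Online Extended Justified Representation: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voters must fill $k$ seats with candidates who arrive one by one and are
accepted or rejected on the spot. Do, Hervouin, Lang and Skowron showed that
extended justified representation can then be guaranteed up to the harmonic
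factor $\H(k)$, but not up to $(1-\epsilon)\H(k)$. We give a short proof of both
statements. (1)~The guarantee follows from the growth of a single score.
(2)~The impossibility follows from a single geometric sum.
\end{abstract}

\section{Introduction}

Consider a jury that has $k$ positions to fill and must answer each applicant
right after the interview. If a faction of the jury likes the current
applicant, a fair procedure may have to hire her, since the faction may like
nobody who comes later. But every position used in this way is unavailable to
the larger factions that may form afterwards.

\citet{do22} determined the cost of this dilemma for the axiom of
\emph{extended justified representation} (EJR). Say that $\alpha$-EJR holds if
the axiom is respected for all groups that are $\alpha$ times larger than it
normally requires. Their main result (Theorems~5.2 and~5.3 of the arXiv version)
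is that their Online Greedy Cohesive algorithm satisfies $\H(k)$-EJR, and that
for no $\epsilon>0$ does an online rule satisfy $(1-\epsilon)\H(k)$-EJR. We
reprove both statements from the definitions.

First, we show that the algorithm never runs out of seats. The original proof
puts a price on each candidate and bounds the payments of each voter, level by
level. We only observe that a score which cannot exceed $\alpha n$, where $n$ is
the number of voters, rises by at least $\alpha n/k$ whenever a group claims a
seat.

Second, we prove the impossibility. The original proof proceeds in rounds, forms
disjoint groups in each round, and then estimates a truncated harmonic sum of
rounded terms. We seat the voters at a round table and write down $k+1$ groups
of geometrically growing size, each of which must be given a seat. There are no
rounds, no divisibility assumptions and no harmonic sums, and the number of
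forced seats needs no estimate.

Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:prelim}
fixes the model. The two proofs are in Sections~\ref{sec:upper}
and~\ref{sec:lower}. Section~\ref{sec:poly} deals with running time, and
Section~\ref{sec:conclusion} concludes.

\section{Related Work}\label{sec:related}

\paragraph{Online committee elections}
The model, the algorithm and the theorem are due to \citet{do22}, and we are not
aware of a simpler proof than theirs in the literature. We keep two ideas from
their lower bound: small groups come before large ones, and a rule is forced to
act by the threat that nobody will approve the remaining candidates. Their
$i$-th round offers each group one candidate and asserts that this candidate must
be accepted. For $i\ge2$ this needs a further argument, because one common
candidate does not make a group $i$-cohesive. We settle this point by repeating
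each offer until it is accepted. Later work considers cardinal ballots
\citep{pp25} and committees that may be revised \citep{dp25}. Cyclically shifted
blocks of voters occur in a lower bound of \citet{banerjee22} for the online
funding of public goods, and sequences of group levels with constrained sums
occur in the query lower bounds of \citet{connor26}.

\paragraph{The PAV score and EJR}
Our score is a truncation of Thiele's Proportional Approval Voting (PAV) score.
The fact that an underrepresented group can raise this score substantially is
the basis of the proof that PAV satisfies EJR \citep{aziz17}. It bounds the number
of steps of local search \citep{aziz18}, and it has recently been applied to
committees of variable size \citep{baychkov26}. The increments $1/\ell$ of the
score are, up to scaling, the payments of \citet{do22}; the score spares us
their bookkeeping. The efficient test in Section~\ref{sec:poly} is the one used by
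\citet{bp23} for their axiom EJR+. None of these results is assumed below.

\section{Preliminaries}\label{sec:prelim}

Let $[k]=\{1,\dots,k\}$, and let $\H(j)=1+\frac12+\dots+\frac1j$, with $\H(0)=0$.

An \emph{election} has voters $N=[n]$, a committee size $k$, and $m\ge k$
candidates. Each candidate $c$ is approved by a possibly empty set
$N(c)\subseteq N$. An \emph{online rule} knows $n$, $m$ and $k$. It sees the sets
$N(c)$ one at a time, and irrevocably accepts or rejects each candidate before
seeing the next. It must accept exactly $k$ candidates. The
\emph{representatives} of a voter are the accepted candidates whom she approves.

\begin{definition}[Approximate EJR]
Let $\alpha\ge1$ and $\ell\in[k]$. A group $S\subseteq N$ is
\emph{$\alpha$-$\ell$-cohesive} if $|S|\ge\alpha\ell n/k$ and at least $\ell$
candidates are approved by all of $S$. A committee satisfies
\emph{$\alpha$-EJR} if, for all $\ell\in[k]$, every such group has a member with at
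least $\ell$ representatives. A rule satisfies $\alpha$-EJR if every committee
it can return does.
\end{definition}

The axiom becomes weaker as $\alpha$ grows, and $1$-EJR is EJR.

\section{Proportionality}\label{sec:prop}

\subsection{An Online Algorithm with $\H(k)$-EJR}\label{sec:upper}

Fix $\alpha\ge1$. A group $S\subseteq N(c)$ \emph{claims} the arriving candidate
$c$ at level $\ell\in[k]$ if $|S|\ge\alpha\ell n/k$ and every member of $S$
currently has fewer than $\ell$ representatives. The algorithm
$\mathrm{OGCA}_\alpha$ accepts the claimed candidates and rejects the others,
until there are exactly as many candidates left as free seats. From then on it
accepts everybody. For $\alpha=\H(k)$ this is the Online Greedy Cohesive
algorithm of \citet{do22}.

\begin{theorem}\label{thm:upper}
If $\alpha\ge\H(\lfloor k/\alpha\rfloor)$, and in particular if $\alpha=\H(k)$,
then $\mathrm{OGCA}_\alpha$ returns a committee of size $k$ that satisfies
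$\alpha$-EJR.
\end{theorem}

\begin{proof}
Put $L=\lfloor k/\alpha\rfloor$. Every claim has level $\ell\le L$, since
$|S|\le n$. Let $r_i$ be the current number of representatives of voter $i$. The
score
\[
  \Phi=\sum_{i\in N}\H\bigl(\min(r_i,L)\bigr)
\]
starts at $0$, never decreases, and is at most $n\H(L)\le\alpha n$. Accepting a
candidate claimed by $S$ at level $\ell$ raises $\Phi$ by at least
$|S|/\ell\ge\alpha n/k$. So at most $k$ claimed candidates are accepted, and the
final filling brings the size to exactly $k$.

If all members of an $\alpha$-$\ell$-cohesive group ended with fewer than $\ell$
representatives, the group would have claimed each of its common candidates.
There are at least $\ell$ of these and all would have been accepted, a
contradiction.
\end{proof}

\subsection{No Online Algorithm with $(1-\epsilon)\H(k)$-EJR}\label{sec:lower}

We now force an arbitrary rule to accept one candidate too many.\footnote{If the
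rule uses randomness or has ties, follow any one of its possible runs.}

\begin{theorem}\label{thm:lower}
Let $\alpha\ge1$, and let $n$ be an integer with $2\le n\le k/\alpha$ and
$k\le(n-1)\ln n$. Then no online rule satisfies $\alpha$-EJR for committee size
$k$, even with $n$ voters and $m=(k+1)n$ candidates.
\end{theorem}

\begin{proof}
Suppose that some rule does. As $\alpha n/k\le1$, any $\ell$ voters with $\ell$
common candidates are $\alpha$-$\ell$-cohesive. Hence we can \emph{serve} any set
$S$ of $\ell\le n$ voters who each have fewer than $\ell$ representatives: we
present candidates approved by exactly $S$ until one is accepted. This takes at
most $\ell$ candidates, because after $\ell$ rejections we could let nobody
approve the remaining ones, and $S$ would violate $\alpha$-EJR.

Put $x=n/(n-1)$ and $\ell_t=\lfloor x^t\rfloor$ for $t=0,\dots,k$. Then
$\ell_t\le e^{k/(n-1)}\le n$. Seat the voters at a round table and walk around it,
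letting $S_0$ be the first $\ell_0$ voters, $S_1$ the next $\ell_1$ voters, and so
on up to $S_k$. We have
\begin{equation}\label{eq:sum}
  \ell_0+\dots+\ell_t\;\le\;1+x+\dots+x^t\;=\;nx^t-(n-1)\;<\;n\ell_t+1 .
\end{equation}
So $S_0,\dots,S_t$ together go around the table at most $\ell_t$ times, and each
member of $S_t$ lies in fewer than $\ell_t$ of the earlier groups. Serving a group
gives one representative to each of its members and none to anybody else. We can
therefore serve $S_0,\dots,S_k$ in turn, using at most $(k+1)n$ candidates. The
rule accepts $k+1$ of them, a contradiction.
\end{proof}

\begin{corollary}\label{cor:lower}
For every $\epsilon\in(0,1)$ and all sufficiently large $k$, no online rule
satisfies $(1-\epsilon)\H(k)$-EJR.
\end{corollary}

\begin{proof}
Take $\alpha=(1-\epsilon)\H(k)$ and $n=\lfloor k/\alpha\rfloor$. As $k\to\infty$,
we have $\H(k)\sim\ln k\sim\ln n$. Thus $(n-1)\ln n\sim k/(1-\epsilon)$, and
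Theorem~\ref{thm:lower} applies for large $k$.
\end{proof}

Theorem~\ref{thm:upper} and Corollary~\ref{cor:lower} together are the main
result of \citet{do22}.

\begin{example}
Let $n=k=4$ and $\alpha=1$, so that $x=4/3$. The five groups are $\{1\}$, $\{2\}$,
$\{3\}$, $\{4,1\}$ and $\{2,3,4\}$. Each of them in turn can force a seat, so EJR
cannot be guaranteed online even with four voters and four seats.
\end{example}

\begin{remark}
Although it is not needed above, another choice of group sizes gives more: the
infimum of the achievable factors $\alpha$ is
\[
  \ln k-\ln\ln k+\gamma+o(1),
\]
where $\gamma$ is Euler's constant. To see this, replace the hypothesis
$k\le(n-1)\ln n$ of Theorem~\ref{thm:lower} by $k<(n-1)\H(n)$, and let $\ell_t$ be
the least $\ell$ with $t<(n-1)\H(\ell)$. The sizes are nondecreasing and lie in
$[n]$ for $0\le t\le k$. An index $s\le t$ with $\ell_s>j$ satisfies
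$(n-1)\H(j)\le s<(n-1)\H(\ell_t)$. Counting these indices for each $j$ gives
\[
  \ell_0+\dots+\ell_t\le\sum_{j=0}^{\ell_t-1}
  \Bigl((n-1)\bigl(\H(\ell_t)-\H(j)\bigr)+1\Bigr)=n\ell_t ,
\]
since $\sum_{j=0}^{\ell-1}(\H(\ell)-\H(j))=\ell$. This replaces \eqref{eq:sum},
and the rest of the proof is unchanged. Now fix $\delta\neq0$, and let
$\alpha=\ln k-\ln\ln k+\gamma+\delta$ and $n=\lfloor k/\alpha\rfloor$. Then
$\H(n)=\alpha-\delta+o(1)$. If $\delta>0$, Theorem~\ref{thm:upper} applies for
large $k$. If $\delta<0$, then $(n-1)\H(n)=k+(|\delta|+o(1))k/\alpha>k$ for large
$k$, and no rule satisfies $\alpha$-EJR.
\end{remark}

\subsection{A Polynomial-Time Implementation}\label{sec:poly}

\citet{do22} regard their algorithm as inefficient, because finding cohesive
groups is NP-hard. They therefore design a second algorithm, which runs in
polynomial time and satisfies $\lceil\w(k)\rceil^2$-EJR, where $\w$ is the inverse
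of $y\mapsto y^y$ on $[1,\infty)$. However, a claim involves only one common
candidate, and so the first algorithm already does this job.

\begin{corollary}
$\mathrm{OGCA}_{\H(k)}$ runs in polynomial time and satisfies
$\lceil\w(k)\rceil^2$-EJR.
\end{corollary}

\begin{proof}
A candidate $c$ is claimed at level $\ell$ if and only if at least
$\H(k)\ell n/k$ voters of $N(c)$ have fewer than $\ell$ representatives. This is
checked by counting, for each $\ell\in[k]$. For $a=\lceil\w(k)\rceil$ we have
$k\le a^a$, so $\H(k)\le1+a\ln a\le a^2$, and Theorem~\ref{thm:upper} gives the
guarantee.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The logarithmic loss in online proportionality has a short explanation. Suppose
that one voter is enough to claim a seat. The group needed to force the next seat
then grows by a factor of about $1+1/n$ with each seat, so the $n$ voters are
outgrown only after about $n\ln n$ seats. The PAV score shows that the greedy
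algorithm never has to spend more than $n\H(n)$.

Our adversary controls the order of arrival. It would be interesting to know
what can be guaranteed with high probability when that order is random.

\end{document}
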